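# A short proof of global existence and self-similar asymptotics for exponential surface diffusion on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giga, Gösswein and Katayama proved that the flow $V=\partial_s^2f(-\kappa)$ of a graph with small slope and curvature exists for all time. If the initial graph has limiting slopes, the flow approaches a self-similar solution of the conventional surface diffusion flow. We give a short proof that quotes no parabolic theory. One invariant set for the Duhamel map gives existence, decay, smoothing and regularity up to $t=0$. One energy inequality gives uniqueness of both the solution and its limit.

## 1. Introduction

### The theorem

Fix an integer $k\ge3$, a number $\mu\in(0,1)$, and $f\in W^{k,\infty}_{\rm loc}(\mathbb R)$ with $f'>0$ and $f'(0)=1$. The main example is $f=\exp$. Put $g(z)=f(0)-f(-z)$, so that $g(0)=0$, $g'(0)=1$ and $g'>0$. For the graph of $u(x,t)$ the flow reads
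$$u_t=-\big(c\,g(\kappa)_x\big)_x,\qquad c=(1+u_x^2)^{-1/2},\qquad \kappa=c^3u_{xx}.\tag{1}$$
The conventional surface diffusion flow is the case $g(z)=z$:
$$u_t=-(c\,\kappa_x)_x.\tag{2}$$
A *solution* is continuous for $t\ge0$ and has continuous derivatives $u_t,u_x,\dots,u_{xxxx}$ for $t>0$.

For a function $h$ on $\mathbb R$, let $\|h\|$ be the supremum norm. For an integer $n\ge0$ and $0<\vartheta<1$, let $[h]_n=\|h^{(n)}\|$, and let $[h]_{n+\vartheta}$ be the $\vartheta$-Hölder seminorm of $h^{(n)}$.

We write $D^n$ for any derivative $\partial_x^\ell\partial_t^m$ with $\ell+4m=n$. For $\Lambda=j+\mu$, the parabolic seminorm $[u]_{\Lambda;I}$ on $\mathbb R\times I$ is the sum of

- the $\mu$-Hölder seminorms in $x$ of the derivatives $D^ju$, and
- the $\frac{\Lambda-n}4$-Hölder seminorms in $t$ of the derivatives $D^nu$ with $\Lambda-4<n<\Lambda$.

The space $BC^{\Lambda,\Lambda/4}$ consists of the functions for which this seminorm is finite and all $D^nu$, $0\le n\le j$, are bounded.

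**Theorem.** *There are $\varepsilon_0,C>0$, depending only on $f,k,\mu$, such that the following holds whenever $[u_0]_{4+\mu}<\infty$ and $\varepsilon:=\|u_0'\|+\|u_0''\|<\varepsilon_0$.*

**(a)** *Equation (1) has a global solution with initial value $u_0$ such that $u-u_0\in BC^{4+\mu,1+\mu/4}(\mathbb R\times(0,T))$ for all $T<\infty$. On each interval $[0,T]$ it is the only solution with this initial value and with $u_x,u_{xx}$ bounded.*

**(b)** *For all $t>0$ we have $\|u_x(t)\|\le C\varepsilon$ and*
$$\|D^nu(t)\|\le C\varepsilon\,t^{-(n-2)/4}(1+t)^{-1/4}\qquad(2\le n\le k+1),$$
$$[u]_{k+1+\mu;(t/2,t)}\le C\varepsilon\,t^{-(k-1+\mu)/4}(1+t)^{-1/4}.$$

**(c)** *Suppose that $u_0(x)/x$ tends to $a$ as $x\to+\infty$ and to $b$ as $x\to-\infty$. Let $U_0(x)=ax$ for $x\ge0$ and $U_0(x)=bx$ for $x<0$. Then (2) has exactly one self-similar solution $U=t^{1/4}\Phi(t^{-1/4}x)$ with initial value $U_0$, and $U$ is smooth for $t>0$. As $\sigma\to\infty$,*
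$$u^\sigma(x,t):=\sigma^{-1}u(\sigma x,\sigma^4t)\to U(x,t)$$
*locally uniformly on $\mathbb R\times[0,\infty)$. For $n\le k+1$, also $D^nu^\sigma\to D^nU$ locally uniformly on $\mathbb R\times(0,\infty)$.*

This contains Theorems 1.1 and 1.2 of Giga, Gösswein and Katayama [GGK], after two necessary corrections to the statement printed in their November 2024 preprint.

1. Their decay estimate is printed with the weight $t^{(n-1)/4}(1+t)^{1/4}$ for $n\ge1$, and with the same extra factor $t^{1/4}$ on the seminorm. For $n=1$ this fails for $u=ax$. For $n=2$ it would force $U_{xx}=0$, which is impossible if $a\ne b$. The weights in (b) are the ones derived in [GGK, §5].
2. Their solution space is printed with $T=\infty$. But if $u-u_0$ is bounded for all time then $U=U_0$, which is again impossible if $a\neq b$. We do bound every other term of the norm independently of $T$.

### Previous work

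For the scale-invariant flow (2), Koch and Lamm [KL] constructed global and self-similar solutions from data of small slope. Du and Yip [DY] proved their stability. Chen, Hu and Nguyen [CHN] used time-weighted spatial Hölder norms to treat many equations, including (2) and $u_t=\Delta e^{-\Delta u}$. Giga and Katayama [GK2] recently treated (2) in a half-space with the methods of [GGK].

Equation (1) has no scaling symmetry for general $f$. To my knowledge the only proof of the theorem is that of [GGK]. It has five components:

- local existence, from Solonnikov's variable-coefficient Schauder theory;
- a decay theory for a perturbed biharmonic equation in space-time Hölder norms, again based on Schauder theory;
- a regularity bootstrap;
- a continuity and continuation argument;
- the Koch–Lamm theorem, which identifies the limit.

### What is new

We replace these components by two arguments.

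**One invariant set.** We measure spatial Hölder norms at two lengths, $t^{1/4}$ and $\rho+t^{1/4}$. The first gives smoothing and decay. For small $\rho$, the second makes the possibly large seminorm $[u_0]_{4+\mu}$ small, and so gives regularity up to $t=0$. The same two lemmas cover both lengths. We only need the set to be invariant, so we never estimate a difference of nonlinear terms in a Hölder norm. This lets us work at the top regularity from the start.

**One energy inequality.** A weighted squared $L^2$ distance $E$ between two solutions satisfies $E'\le C(1+\omega^4)E$, where $\omega(t)$ bounds their second derivatives. Bounded $\omega$ gives the uniqueness in (a). Taking $\omega$ to be a small multiple of $t^{-1/4}$ identifies the limit in (c).

Besides the Arzelà–Ascoli theorem and textbook inequalities, we use only the Schauder–Tychonoff theorem: *a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.*

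The result is also slightly stronger than that of [GGK]. It allows $k=3$, and the uniqueness class in (a) is larger. Moreover, [GGK] and [KL] prove uniqueness of $U$ only among small solutions. Section 7 removes this restriction and is not needed for anything else.

Several ingredients are borrowed. Estimate (7) below is classical (see [L]), and we include its proof. Our norms are variants of those in [CHN] and [GGK]. The use of Gronwall's inequality with a small multiple of $1/t$ follows Nagumo's uniqueness criterion; compare [Ko] for energy proofs of uniqueness in geometric flows. The compactness argument in Section 6 is the usual one, as in [DY, GGK]. Section 7 starts from a convexity identity of Rybka and Wheeler [RW]; see also [GK1].

## 2. Two estimates

Unless stated otherwise, $C$ depends only on $f,k,\mu$.

For $r>0$ put $\|h\|_{\lambda,r}=\|h\|+r^\lambda[h]_\lambda$. This is the $C^\lambda$ norm of $h(r\,\cdot)$. Hence the standard inequalities
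$$\|h\|_{\nu,r}\le C\|h\|_{\lambda,r}\ \ (\nu\le\lambda),\qquad \|h'\|_{\lambda-1,r}\le \frac Cr\|h\|_{\lambda,r},\qquad \|h_1h_2\|_{\lambda,r}\le C\|h_1\|_{\lambda,r}\|h_2\|_{\lambda,r}\tag{3}$$
hold with constants independent of $r$.

In this section $\lambda\in\{2+\mu,\ k-1+\mu\}$. If $H\in W^{k,\infty}_{\rm loc}$ and $H(0)=H'(0)=0$, then
$$\|H(h)\|_{\lambda,r}\le C_{H,R}\|h\|_{\lambda,r}^2\qquad\text{whenever }\|h\|_{\lambda,r}\le R.\tag{4}$$
To see this, scale to $r=1$. We have $|H(h)|\le Ch^2$. For $n=\lfloor\lambda\rfloor\le k-1$, the $n$th derivative of $H(h)$ is $H'(h)h^{(n)}$ plus terms in which $H^{(i)}(h)$, $2\le i\le n$, multiplies $i$ derivatives of $h$. Since $H',\dots,H^{(n)}$ are locally Lipschitz and $H'(0)=0$, each term has $C^\mu$ norm at most $C\|h\|_{\lambda,1}^2$.

Write (1) as $u_t+u_{xxxx}=N(u)_x$, where
$$N(u)=(1-c)\,u_{xxx}+c\,\big((1-c^3)u_{xx}+\kappa-g(\kappa)\big)_x.\tag{5}$$
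For $\rho\in[0,1]$, set $r=r(t)=\rho+t^{1/4}$ and
$$X_{\lambda,\rho}(u)=\sup_{t>0}\Big(\|u_x(t)\|+(1+r)\,\|u_{xx}(t)\|_{\lambda,r}\Big).$$
The constants in the next two lemmas do not depend on $\rho$.

**Lemma 1.** *If $X_{\lambda,\rho}(u)\le\delta\le1$, then $\displaystyle\|N(u)(t)\|_{\lambda-1,r}\le \frac{C\delta^2}{r(1+r)}$ for all $t>0$.*

*Proof.* We have $\|u_{xx}\|_{\lambda,r}\le\delta/(1+r)$. By (3),
$$\|u_x\|_{\lambda,r}\le\|u_x\|+Cr\|u_{xx}\|_{\lambda,r}\le C\delta.$$
Now (3) and (4) give, in turn,
$$\|1-c\|_{\lambda,r}+\|1-c^3\|_{\lambda,r}\le C\delta^2,\qquad \|\kappa\|_{\lambda,r}\le\frac{C\delta}{1+r},\qquad \|\kappa-g(\kappa)\|_{\lambda,r}\le\frac{C\delta^2}{1+r}.$$
Insert these bounds in (5). By (3), the remaining derivative in each term costs a factor $C/r$. ∎

Let $S(t)=e^{-t\partial_x^4}$. This is convolution with $t^{-1/4}K(t^{-1/4}x)$, where $K$ is the Schwartz function with Fourier transform $e^{-\xi^4}$. Therefore
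$$[S(t)h]_\nu\le Ct^{-\nu/4}\|h\|,\qquad [S(t)h]_\nu\le C[h]_\nu\qquad(\nu\ge0).\tag{6}$$
For bounded continuous $h(x,s)$ and $\nu=n+\mu$ we also have
$$\Big[\int_{t_0}^tS(t-s)h(s)\,ds\Big]_{\nu+4}\le C\sup_{t_0<s<t}[h(s)]_\nu.\tag{7}$$
To prove (7), differentiate $n$ times to reduce to $\nu=\mu$. For $j=4,5$ we have $\int K^{(j)}=0$, so
$$\|\partial_x^jS(\tau)h\|\le C\tau^{(\mu-j)/4}[h]_\mu.$$
We may therefore take four derivatives under the integral in (7). The increment of the result over a distance $d$ is at most $C\sup_s[h(s)]_\mu$ times
$$\int_0^{d^4}\tau^{(\mu-4)/4}\,d\tau+d\int_{d^4}^\infty\tau^{(\mu-5)/4}\,d\tau=Cd^\mu.$$
This proves (7).

**Lemma 2.** *Let $N(x,t)$ be bounded and continuous. Suppose that*
$$\|u_0'\|+\|u_0''\|+\rho^\lambda[u_0'']_\lambda\le M,\qquad \|N(t)\|_{\lambda-1,r}\le\frac M{r(1+r)}\quad(t>0),$$
*where the term $\rho^\lambda[u_0'']_\lambda$ is omitted if $\rho=0$. Then*
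$$w(t)=S(t)u_0+\partial_x\int_0^tS(t-s)N(s)\,ds$$
*satisfies $X_{\lambda,\rho}(w)\le CM$.*

*Proof.* Since $\|N(s)\|\le M\min(s^{-1/4},s^{-1/2})$, estimate (6) gives
$$\|w_x(t)\|\le CM+CM\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds\le CM$$
and
$$\|w_{xx}(t)\|\le CM\min(1,t^{-1/4})+CM\int_0^t(t-s)^{-3/4}\min(s^{-1/4},s^{-1/2})\,ds\le\frac{CM}{1+r}.$$

It remains to show that $[w_{xx}(t)]_\lambda\le CMr^{-\lambda}/(1+r)$. Let $t_0=0$ if $t\le\rho^4$, and $t_0=t/2$ otherwise. Write
$$w_{xx}(t)=S(t-t_0)w_{xx}(t_0)+\partial_x^3\int_{t_0}^tS(t-s)N(s)\,ds.$$
In both cases $r(s)\ge r(t)/2$ on $[t_0,t]$. So (7), with $\nu=\lambda-1$, gives the required bound for the second term. For the first term we use (6).

- If $t\le\rho^4$, its seminorm is at most $C[u_0'']_\lambda\le CM\rho^{-\lambda}$, and $r\le2\rho\le2$.
- If $t>\rho^4$, its seminorm is at most $Ct^{-\lambda/4}\|w_{xx}(t/2)\|$, and $r\le 2t^{1/4}$.

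Either way the required bound follows. ∎

## 3. Existence

Choose $\rho\in(0,1]$ with $\rho^{2+\mu}[u_0]_{4+\mu}\le\varepsilon$. (If $\varepsilon=0$, then $u_0$ is constant and any $\rho$ will do.) Give $C(\mathbb R\times[0,\infty))$ the topology of locally uniform convergence. For $\delta\le1$, consider its subset
$$B=\{u:\ X_{k-1+\mu,\,0}(u)\le\delta,\ \ X_{2+\mu,\,\rho}(u)\le\delta\}.$$
This set is convex and contains $0$. It is closed because Hölder bounds pass to locally uniform limits.

The second condition bounds $u_x(t)$ in $C^{3+\mu}(\mathbb R)$, uniformly in $t$ and in $u\in B$. Under such a bound, locally uniform convergence of functions of $x$ implies that of their first four derivatives, by Arzelà–Ascoli. Hence $u_x,\dots,u_{xxxx}$, $N(u)$ and $N(u)_x$ are continuous in $(x,t)$, are uniformly bounded, and depend continuously on $u\in B$.

Define
$$\mathcal Tu(t)=S(t)u_0+\int_0^tS(t-s)N(u)_x(s)\,ds.$$
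By Lemmas 1 and 2, both seminorms of $\mathcal Tu$ are at most $C_0(\varepsilon+\delta^2)$, where $C_0\ge1$ does not depend on $\rho$. Take $\delta=2C_0\varepsilon$ and $\varepsilon_0\le(2C_0)^{-2}$. Then $\delta^2\le\varepsilon$, so $\mathcal T(B)\subset B$.

The function $w=\mathcal Tu$ satisfies $w_t=-w_{xxxx}+N(u)_x$ in distributions. The right side is continuous and uniformly bounded. So the equation holds classically, and all functions in $\mathcal T(B)$ have a common Lipschitz constant in $(x,t)$.

Let $B'$ consist of the elements of $B$ with that Lipschitz bound and with initial value $u_0$. Then $B'$ is convex and compact, and it contains $\mathcal T(B)$. If $u_i\to u$ in $B'$, then $\mathcal Tu_i\to\mathcal Tu$ pointwise by dominated convergence, and hence locally uniformly by equicontinuity.

The Schauder–Tychonoff theorem gives a fixed point $u\in B'$. It is a global solution of (1), and
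$$X_{k-1+\mu,\,0}(u)\le2C_0\varepsilon,\qquad X_{2+\mu,\,\rho}(u)\le2C_0\varepsilon.\tag{8}$$

## 4. Time derivatives

The bounds (8) contain all the spatial derivative estimates in (a) and (b). The other estimates can be read off from the equation. To do so at all scales at once, we introduce parameters $\alpha,\beta\in[0,1]$:
$$w_t=-\big(c\,g'(\beta\kappa)\,\kappa_x\big)_x,\qquad c=(1+\alpha^2w_x^2)^{-1/2},\qquad\kappa=c^3w_{xx}.\tag{9}$$

**Lemma 3.** *Let $4\le j\le k+1$ and $\Lambda=j+\mu$. Let $w$ solve (9) on a time interval $I$ of length at most $1$, with $\|\alpha w_x(t)\|\le1$ and $\|w_{xx}(t)\|_{\Lambda-2,1}\le M$. Then*
$$|D^nw|\le C_MM\quad(2\le n\le j),\qquad [w]_{\Lambda;I}\le C_MM.$$
*Here $C_M$ is nondecreasing in $M$ and independent of $\alpha,\beta,I$.*

*Proof.* As in Section 3, the derivatives $\partial_x^iw$, $i\le j$, are continuous in $(x,t)$. We claim that for $2\le n\le j$,
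$$D^nw=G(\alpha,\beta,\alpha w_x,w_{xx},\dots,\partial_x^nw),\tag{10}$$
where $G\in W^{k+2-n,\infty}_{\rm loc}$ vanishes when $w_{xx}=\dots=\partial_x^nw=0$.

This is clear for $w_{xx}$. It holds for $w_t$ by (9), since $g''\in W^{k-2,\infty}_{\rm loc}$. By the chain rule, applying $\partial_x$ preserves the form (10) and raises $n$ by one. In particular $\partial_t\partial_x^iw=\partial_x^iw_t$ has this form when $i+4\le j$. By the chain rule again, applying $\partial_t$ preserves the form and raises $n$ by four. This proves the claim.

Since $n\le k+1$, each $G$ is locally Lipschitz. This gives the supremum bounds and the Hölder bounds in $x$. In particular $\|w_t\|_{\Lambda-4,1}\le C_MM$.

For $s,t\in I$, the difference $h=w(t)-w(s)$ therefore satisfies $\|h\|_{\Lambda-4,1}\le C_MM|t-s|$ and $\|h\|_{\Lambda,1}\le C_MM$. Let $\Lambda-4<n<\Lambda$ and $\vartheta=(\Lambda-n)/4$. The interpolation inequality for Hölder norms gives
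$$\|h\|_{n,1}\le C\|h\|_{\Lambda-4,1}^{\vartheta}\|h\|_{\Lambda,1}^{1-\vartheta}\le C_MM|t-s|^{\vartheta}.$$
This bounds the time increments of $w_x,\dots,\partial_x^nw$, and hence, by (10), those of $D^nw$. ∎

**Regularity in (a).** Apply Lemma 3 to $w=u$ with $\alpha=\beta=1$ and $j=4$, using the second bound in (8). It bounds $u_t$ and $[u]_{4+\mu;I}$ uniformly over all unit intervals $I\subset(0,\infty)$. The derivatives $u_x,\dots,u_{xxxx}$ are bounded too. So $[u]_{4+\mu;(0,\infty)}<\infty$ and $|u-u_0|\le t\sup|u_t|$, which gives the regularity in (a).

**Proof of (b).** Fix $t>0$, put $\sigma=t^{1/4}$, and let
$$w(y,s)=\frac{1+\sigma}{\sigma^2}\,u(\sigma y,\sigma^4s)\quad(\tfrac12\le s\le1),\qquad \alpha=\frac\sigma{1+\sigma},\qquad\beta=\frac1{1+\sigma}.$$
Then $\alpha w_y=u_x$ and $\beta w_{yy}=u_{xx}$, and $w$ solves (9). By the first bound in (8), Lemma 3 applies with $j=k+1$ and $M=C\varepsilon$. We have $D^nw=\sigma^{n-2}(1+\sigma)D^nu$, and the seminorm scales in the same way with $k+1+\mu$ in place of $n$. This proves (b).

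## 5. Uniqueness

Since $c_x=-u_x\kappa$, equation (1) can also be written as
$$u_t=-P_{xx}-Q_x,\qquad P=c\,g(\kappa),\qquad Q=u_x\,\kappa\,g(\kappa).\tag{11}$$
Let $\phi(x)=1/\cosh x$, so that $|\phi'|\le\phi$ and $|\phi''|\le\phi$.

**Lemma 4.** *Let $u,\tilde u$ solve (1) for $0<t_0\le t\le t_1$. Suppose that $|u_x|,|\tilde u_x|\le L$ and $|u_{xx}|,|\tilde u_{xx}|\le\omega(t)$, with $\omega$ continuous. Suppose also that $1/L\le g'(z)\le L$ for $|z|\le\max\omega$. Then $E(t)=\int\phi\,(u-\tilde u)^2\,dx$ satisfies*
$$E(t_1)\le E(t_0)\exp\Big(C_L\int_{t_0}^{t_1}(1+\omega^4)\,dt\Big),$$
*where $C_L$ depends only on $L$.*

*Proof.* All constants in this proof depend only on $L$. Regard $P$ and $Q$ as functions of $(p,q)=(u_x,u_{xx})$. On the rectangle $|p|\le L$, $|q|\le\omega$ we have
$$\eta\le P_q=c^4g'(\kappa)\le L,\qquad |P_p|+|Q_q|\le C\omega,\qquad |Q_p|\le C\omega^2,$$
where $\eta=L^{-1}(1+L^2)^{-2}$.

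Put $w=u-\tilde u$, $z=|w|+|w_x|$ and $A=\int\phi\,w_{xx}^2$. Test the difference of the two equations (11) with $\phi w$. A cutoff justifies this, because $w$ grows at most linearly while $w_x,w_{xx}$ and the fluxes $P,\tilde P,Q,\tilde Q$ are bounded. Note that
$$|(\phi w)_x|+|(\phi w)_{xx}-\phi w_{xx}|\le3\phi z.$$
The mean value theorem and Young's inequality now give
$$\begin{aligned}\tfrac12E'&=-\int(\phi w)_{xx}(P-\tilde P)+\int(\phi w)_x(Q-\tilde Q)\\ &\le\int\phi\,\big(-\eta w_{xx}^2+C(1+\omega)|w_{xx}|z+C(1+\omega)^2z^2\big)\\ &\le-\frac\eta2A+C(1+\omega)^2\int\phi z^2.\end{aligned}$$
Integration by parts yields
$$\int\phi w_x^2=\frac12\int\phi''w^2-\int\phi\,ww_{xx}\le E+\sqrt{EA}.$$
Thus $\int\phi z^2\le4E+2\sqrt{EA}$. Young's inequality gives $E'\le C(1+\omega^4)E$, and Gronwall's inequality finishes the proof. ∎

**Uniqueness in (a).** Since $g'$ is continuous and positive, Lemma 4 applies with constant $\omega$ and some large $L$. As $t_0\to0$, we have $E(t_0)\to0$ by dominated convergence. Hence $E\equiv0$, and (a) is proved.

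**Corollary 5.** *There is an absolute constant $\delta_*\in(0,1]$ such that, for a given initial value, (2) has at most one solution with*
$$|U_x|\le1,\qquad|U_{xx}|\le\delta_*t^{-1/4}.\tag{12}$$

*Proof.* Let $U$ be such a solution, and let $U_r$ be its standard mollification in $x$ at scale $r$. Then $|U-U_r|\le r$. By (11) and (12),
$$|\partial_tU_r|\le C\big(r^{-2}t^{-1/4}+r^{-1}t^{-1/2}\big).$$
Integrating over $0<t<s$ with $r=s^{1/4}$ gives $\|U(s)-U(0)\|\le Cs^{1/4}$. So two such solutions with the same initial value have $E(s)\le Cs^{1/2}$.

Apply Lemma 4 with $g(z)=z$ and $L=1$, and choose $\delta_*$ so that $C_1\delta_*^4\le\frac14$. For each $t>0$,
$$E(t)\le Ce^{C_1t}(t/s)^{1/4}s^{1/2}\to0\qquad\text{as }s\to0.\qquad∎$$

## 6. Convergence

By (b), for every $\sigma\ge1$,
$$\|D^nu^\sigma(t)\|\le C\varepsilon\,t^{(1-n)/4}\quad(1\le n\le k+1),\qquad[u^\sigma]_{k+1+\mu;(t/2,t)}\le C\varepsilon\,t^{-(k+\mu)/4}.$$
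These bounds make each family $D^nu^\sigma$, $n\le k+1$, locally equicontinuous for $t>0$. Since $|u_x^\sigma|\le C\varepsilon$ and $|u^\sigma_t|\le C\varepsilon t^{-3/4}$, the family $u^\sigma$ is equicontinuous up to $t=0$. The hypothesis of (c) gives $u^\sigma(\cdot,0)\to U_0$ pointwise.

By Arzelà–Ascoli, every sequence $\sigma\to\infty$ has a subsequence along which $u^\sigma$ converges, in the sense stated in (c), to some $U$ with initial value $U_0$. The function $u^\sigma$ solves (9) with $\alpha=1$ and $\beta=1/\sigma$. Since $g\in C^2$ and $g'(0)=1$, the limit solves (2). It satisfies (12) if $\varepsilon_0$ is small. By Corollary 5 the limit is independent of the subsequence, so the whole family converges.

For every $\tau>0$ we get $U^\tau=\lim_{\sigma\to\infty}u^{\sigma\tau}=U$. Hence $U=t^{1/4}\Phi(t^{-1/4}x)$, where $\Phi=U(\cdot,1)\in C^4$ satisfies
$$\Phi-y\Phi'=-4(c\,\kappa_y)_y.\tag{13}$$
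This equation expresses $\Phi''''$ as a smooth function of $y,\Phi,\dots,\Phi'''$. So $\Phi$ is smooth.

This proves the theorem, with $U$ unique in the class (12). The bounds $|U_x|+t^{1/4}|U_{xx}|\le C\varepsilon$ also place $U$ in the small ball of [KL], so it is the same solution as in [GGK].

## 7. Complement: every self-similar solution with initial value $U_0$ is small

We now remove the restriction (12) from the uniqueness of $U$. Let $\Phi$ be the profile of any self-similar solution of (2) with initial value $U_0$. Then $\Phi$ solves (13), so it is smooth. By continuity at $t=0$, the ratio $\Phi(y)/y$ tends to $a$ at $+\infty$ and to $b$ at $-\infty$. Note that $|a|,|b|\le\varepsilon$. By Corollary 5, it suffices to prove that
$$\|\Phi'\|+\|\Phi''\|\le C\sqrt\varepsilon\tag{14}$$
for small $\varepsilon$, with $C$ absolute.

Parametrize the graph of $\Phi$ by arclength as $\gamma(s)$, with $\gamma(0)=(0,h)$. Write $\tau=\gamma_s=(\cos\theta,\sin\theta)$ with $|\theta|<\pi/2$, so that $\kappa=\theta_s$. Let $\tau_\pm$ be the unit vectors with angles $\theta_+=\arctan a$ and $\theta_-=\arctan b$.

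**Step 1: an integral bound.** With $\mathbf n$ the upward unit normal, (13) reads $\gamma\cdot\mathbf n=-4\kappa_{ss}$. Since $\tau_s=\kappa\mathbf n$, we obtain the identity of [RW]:
$$H:=4\kappa^2+|\gamma|^2-s^2\qquad\text{satisfies}\qquad H_{ss}=8\kappa_s^2.$$
By convexity, the limits $L_\pm=\lim_{s\to\pm\infty}H(s)/|s|$ exist in $(-\infty,\infty]$, and $L_++L_-=8\int\kappa_s^2\,ds$.

The unit vector $e(s)=\operatorname{sgn}(s)\,\gamma(s)/|\gamma(s)|$ tends to $\tau_\pm$ as $s\to\pm\infty$. With $I_s$ the interval between $0$ and $s$, we have
$$|\gamma(s)|-|s|=\operatorname{sgn}(s)\,e(s)\cdot\gamma(0)-\frac12\int_{I_s}|\tau(s')-e(s)|^2\,ds'.$$
Multiply this by $1+|\gamma|/|s|$, which lies in $[1,2+o(1)]$. The left side becomes $(H-4\kappa^2)/|s|$. Since $\theta$ is bounded, there are sequences $s\to\pm\infty$ along which $\kappa\to0$. Along them, Fatou's lemma and $|\tau_\pm\cdot\gamma(0)|\le\varepsilon|h|$ give
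$$L_\pm\le2\varepsilon|h|-\frac12\int_{\mathbb R_\pm}|\tau-\tau_\pm|^2\,ds.$$
Adding the two inequalities, we get
$$J:=\int_{\mathbb R}\kappa_s^2\,ds+\sum_\pm\int_{\mathbb R_\pm}|\tau-\tau_\pm|^2\,ds\le8\varepsilon|h|.$$

**Step 2: a bound on $h$.** We have $2=2\cos\theta+|\tau-(1,0)|^2$ and $|\tau_\pm-(1,0)|\le\varepsilon\le\frac12$. Hence
$$1\le2\cos\theta+2|\tau-\tau_\pm|^2.$$
Integrating in $s$ shows that the arc over $-1\le y\le1$ has length at most $4+2J$. So $|\Phi-h|\le4+2J$ on $[-1,1]$.

Test (13) with a fixed $\psi\in C_c^\infty(-1,1)$ of integral $1$:
$$\int\Phi\,\big(\psi+(y\psi)'\big)\,dy=4\int\kappa_s\,\psi'\,dy.$$
The left side is $h+O(1+J)$. The right side is $O(\sqrt J)$, because $dy\le ds$. Thus $|h|\le C(1+J)\le C+C\varepsilon|h|$. For small $\varepsilon$ it follows that $|h|\le C$ and $J\le C\varepsilon$.

**Step 3: conclusion.** Since $|\theta-\theta_\pm|\le\frac\pi2|\tau-\tau_\pm|$, both $\theta-\theta_\pm$ and its second derivative $\kappa_s$ have $L^2(\mathbb R_\pm)$ norm at most $C\sqrt\varepsilon$. The Sobolev inequality on a half-line,
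$$\sup|v|+\sup|v'|\le C\big(\|v\|_{L^2}+\|v''\|_{L^2}\big),$$
gives $|\theta|+|\kappa|\le C\sqrt\varepsilon$. As $\Phi'=\tan\theta$ and $\Phi''=\kappa/\cos^3\theta$, this proves (14) and completes the proof of (c). ∎
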